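\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\pet}{pet}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UU}{\mathbb{U}}

\begin{document}

\title{The exact range of the Petrie Pieri rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a power series $F$ with constant term $1$, let $G_F=\prod_i F(x_i)$.
Grinberg proved that if $F=1+t+\cdots+t^{k-1}$, then every product
$G_F\cdot s_\mu$ has all its Schur coefficients in $\{0,1,-1\}$. We find all
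series with this property: they are $(1-z^a)/(1-z^b)$, where $z=\pm t^d$ and
$a,b\in\{1,2,\ldots,\infty\}$. Equivalently, we classify the totally unimodular
infinite unitriangular Toeplitz matrices. More generally, we find all complex
series for which these coefficients have modulus $0$ or $1$, and all those for
which they take finitely many values. For every series in these lists, we give
a product formula for the coefficients, including their signs.

\medskip
\textbf{Keywords:} Petrie symmetric functions, Schur functions, Pieri rules,
Toeplitz matrices, total unimodularity.

\textbf{Mathematics Subject Classification:} 05E05, 15B05.
\end{abstract}

\tableofcontents

\section*{***}

Multiplying a Schur function by $h_m$, $e_m$ or $p_m$ produces no Schur
coefficients other than $0$, $1$ and $-1$. Grinberg calls a symmetric function
with this property \emph{MNable}. The Pieri-like rule of
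\cite[Proposition 2.8 and Theorem 2.17]{Gri22} shows that the Petrie symmetric
functions, the homogeneous components of
$\prod_i(1+x_i+\cdots+x_i^{k-1})$, are MNable. In a generalization suggested by
Postnikov \cite[\S5.7]{Gri22}, the polynomial $1+t+\cdots+t^{k-1}$ is replaced by
any power series $F$ with constant term $1$. The determinantal formula for the
coefficients survives this replacement, but the bound on them usually does not.

We determine exactly when the bound survives. The Petrie polynomials
$(1-t^k)/(1-t)$ belong to the two-parameter family $(1-t^a)/(1-t^b)$, and the
rule holds throughout this family. Our main result is the converse: apart from
limiting cases and the substitutions $t\mapsto\pm t^d$, the rule holds for no
other series. We prove the converse under weaker assumptions. Only the
coefficients indexed by ribbons are used, and they are allowed to be any
complex numbers of modulus $0$ or $1$.

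Section~\ref{s.not} fixes notations. All results are stated in
Section~\ref{s.thms} and proved in Section~\ref{s.proofs}.
Section~\ref{s.fin} shows that no finite set of partitions $\mu$ would suffice
for the classification, and says what we leave open.

\subsubsection*{Remarks}

\textbf{1.} The closest earlier work that we know of evaluates the coefficients
for particular series $F$.

\begin{enumerate}
\item[\textbf{(a)}] For the Petrie polynomials, Cheng, Chou, Eu, Fu and Yao
\cite{CCEFY} gave a ribbon rule when $\mu=\varnothing$. Rules for skew shapes are
due to Jin, Jing and Liu \cite{JJL} and to Wu, Eu, Ku and Shih \cite{WEKS}. Jing
and Liu \cite{JL} treat products with skew Schur functions.

\item[\textbf{(b)}] Building on Gordon and Wilkinson \cite{GW}, the paper
\cite{WEKS} expands a Petrie determinant over orientations of a graph, and
factors the generating function of these orientations by reversing cycles. This
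essentially covers the case $b=1$ of our Theorem~\ref{t.rule}, and our proof of
that theorem follows the same idea. The case $uv=0$ is the plethystic
Murnaghan--Nakayama rule \cite{DLT}. The case $a=b=1$ is the classical
evaluation behind the character formula for Hecke algebras in \cite{Ram}.

\item[\textbf{(c)}] Hidaka and Itoh \cite{HI} proved the bound for
$\mu=\varnothing$ when $F$ is a cyclotomic polynomial whose order has at most
two distinct odd prime factors. We return to this in Section~\ref{s.fin}.
\end{enumerate}

We know of no earlier converse to Grinberg's theorem.

\textbf{2.} The Edrei--Thoma theorem \cite{ASW,Edr,Tho} describes the
unitriangular Toeplitz matrices whose minors are all nonnegative.
Theorem~\ref{t.int} is its counterpart for minors in $\{0,1,-1\}$. The sixth
roots of unity that arise in the complex case are familiar from the theory of
complex unimodular matrices; see \cite{COSW}.

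\section{Notations}\label{s.not}

We use the notations of \cite{Gri22} for partitions and symmetric functions,
together with the following.

\begin{itemize}
\item We set $\N=\{0,1,2,\ldots\}$, $\zeta=e^{\pi i/3}$ and
$\UU=\{w\in\CC : |w|\in\{0,1\}\}$.

\item A \emph{series} is a formal power series in $t$ with constant term $1$.
The coefficients of a series $F$ are written $f_n$, with $f_n=0$ for $n<0$.

\item We set $G_F=\prod_{i\ge1}F(x_i)$. Its component of degree $m$ is
$G_{F,m}=\sum_{|\lambda|=m}f_{\lambda_1}f_{\lambda_2}\cdots\,m_\lambda$.

\item For partitions $\lambda,\mu$ with at most $\ell$ parts, the
\emph{$F$-Petrie number} is
\[
\pet_F(\lambda,\mu)=\det\left(f_{\lambda_i-\mu_j-i+j}\right)_{1\le i,j\le\ell}.
\]
These numbers are precisely the minors of the Toeplitz matrix
$(f_{y-x})_{x,y\in\N}$.

\item A \emph{ribbon} is a connected skew shape that contains no $2\times2$
square.
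\end{itemize}

Over any commutative ring, we have \cite[\S5.7]{Gri22}
\begin{equation}\label{e.pieri}
G_F\cdot s_\mu=\sum_\lambda\pet_F(\lambda,\mu)\,s_\lambda .
\end{equation}
By the Jacobi--Trudi formula, $\pet_F(\lambda,\mu)$ is the image of
$s_{\lambda/\mu}$ under the ring homomorphism $h_n\mapsto f_n$. A product of skew
Schur functions is a skew Schur function, so the set of $F$-Petrie numbers is
closed under multiplication. The dual Jacobi--Trudi formula gives
\begin{equation}\label{e.inv}
\pet_{1/F}(\lambda,\mu)=(-1)^{|\lambda|-|\mu|}\pet_F(\lambda^t,\mu^t).
\end{equation}

\section{Theorems}\label{s.thms}

\subsection{Coefficients in $\{0,1,-1\}$}

\begin{theorem}\label{t.int}
Let $\mathbf{k}$ be a commutative ring in which $2\ne0$ and $3\ne0$, and let $F$
be a series over $\mathbf{k}$. The following are equivalent:

\textbf{(a)} For every partition $\mu$, all Schur coefficients of
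$G_F\cdot s_\mu$ lie in $\{0,1,-1\}$.

\textbf{(b)} We have $\pet_F(\lambda,\mu)\in\{0,1,-1\}$ for every ribbon
$\lambda/\mu$.

\textbf{(c)} There are $d\ge1$ and $a,b\in\{1,2,\ldots,\infty\}$ such that
\[
F=\frac{1-z^a}{1-z^b},\qquad\text{where } z=t^d\text{ or }z=-t^d .
\]
Here $z^\infty$ means $0$.
\end{theorem}

Grinberg's theorem is the implication (c)$\Rightarrow$(a) for $z=t$ and $b=1$.
For the excluded rings there is nothing to classify: if $2=0$ or $3=0$, then
$\{0,1,-1\}$ is a subring, so (a) just says that all $f_n$ lie in it.

\subsection{Complex coefficients}

We shall deduce Theorem~\ref{t.int} from the following stronger result.

\begin{theorem}\label{t.cx}
Let $F$ be a series over $\CC$. The following are equivalent:

\textbf{(a)} For every partition $\mu$, all Schur coefficients of
$G_F\cdot s_\mu$ lie in $\UU$.

\textbf{(b)} We have $\pet_F(\lambda,\mu)\in\UU$ for every ribbon $\lambda/\mu$.

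\textbf{(c)} There are positive integers $a,b$, with greatest common divisor
$d$, and complex numbers $u,v$ such that
\[
F=\frac{1-ut^a}{1-vt^b}\qquad\text{and}\qquad u,\ v,\ v^{a/d}-u^{b/d}\in\UU .
\]
\end{theorem}

\begin{corollary}\label{c.fin}
\textbf{(a)} A series $F$ over $\CC$ has only finitely many distinct Petrie
numbers if and only if it can be written as in Theorem~\ref{t.cx}(c) with each
of $u,v$ equal to $0$ or to a root of unity.

\textbf{(b)} If a series over $\Z$ is not listed in Theorem~\ref{t.int}(c), then
its Petrie numbers are unbounded.
\end{corollary}

The proofs of these three results occupy
Subsections~\ref{s.rib}--\ref{s.end}.

\subsection{An explicit Pieri rule}

We now evaluate the coefficients in \eqref{e.pieri} for all the series found
above. Fix positive integers $a,b$, and let $d=\gcd(a,b)$.

\begin{definition}
Let $\lambda,\mu$ be partitions with at most $\ell$ parts. For $1\le i\le\ell$,
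set $\alpha_i=\lambda_i+\ell-i$ and $\beta_i=\mu_i+\ell-i$. Choose a set
$I=\{0,1,\ldots,N\}$ that contains all these numbers.

\textbf{(a)} The graph $\mathcal{G}$ has vertex set $\N$ and one edge for each
element of $I$. The edge labelled $\alpha_i$ goes from $\beta_i$ to $\beta_i+a$,
and is called a \emph{$u$-edge}. For every other $y\in I$, the edge labelled $y$
goes from $y$ to $y+b$, and is called a \emph{$v$-edge}.

\textbf{(b)} A \emph{cycle} means a cycle of the underlying undirected
multigraph. It is \emph{balanced} if a trip around it traverses as many
$u$-edges forwards as backwards.

\textbf{(c)} A \emph{selection} is a permutation $\sigma$ of $I$ such that, for
each $y\in I$, the vertex $\sigma(y)$ is an endpoint of the edge labelled $y$.
We let $i(\sigma)$ and $j(\sigma)$ be the numbers of $u$-edges and of $v$-edges,
respectively, for which $\sigma$ picks the larger endpoint.
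\end{definition}

\begin{theorem}\label{t.rule}
Let $u,v$ be elements of a commutative ring, and let $F=(1-ut^a)/(1-vt^b)$. If
there is no selection, or if $\mathcal{G}$ has a balanced cycle, then
$\pet_F(\lambda,\mu)=0$. Otherwise, a unique selection $\sigma$ minimizes
$i(\sigma)$, and
\[
\pet_F(\lambda,\mu)=\sgn(\sigma)\,(-1)^{i+j}\,u^{i}\,v^{\,j-ca/d}
\left(v^{a/d}-u^{b/d}\right)^{c},
\]
where $i=i(\sigma)$, $j=j(\sigma)$, and $c$ is the number of cycles of
$\mathcal{G}$. The exponent $j-ca/d$ is nonnegative, and $0^0$ means $1$.
\end{theorem}

This theorem is proved in Subsection~\ref{s.rule}.

\begin{example}
Take $a=3$, $b=2$, $\lambda=(3,3)$, $\mu=\varnothing$, $\ell=2$ and $N=4$. The
edges labelled $0,1,2,3,4$ are $0\to2$, $1\to3$, $2\to4$, $0\to3$, $1\to4$. They
form one cycle, which is not balanced. The minimizing selection is
$y\mapsto y+2 \pmod 5$, with sign $1$, $i=0$ and $j=3$. Hence
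$\pet_F(\lambda,\mu)=u^2-v^3$. This is $0$ for $(1-t^3)/(1-t^2)$, and is $2$ for
$(1-t^3)/(1+t^2)$.
\end{example}

\subsection{More MNable symmetric functions}

The non-real series of Theorem~\ref{t.cx} also yield MNable functions with
integer coefficients. Let $\chi:\Z\to\Z$ be the function of period $6$ whose
values at $0,1,\ldots,5$ are $0,1,1,0,-1,-1$.

\begin{corollary}\label{c.mn}
Let $k\ge1$, $m\in\N$ and $s\in\Z$. Then the symmetric function
\[
\sum_{|\lambda|=m}\chi\bigl(s+(\lambda^t)_k\bigr)\,m_\lambda
\]
is MNable.
\end{corollary}

See Subsection~\ref{s.end} for the proof.

\section{Proofs}\label{s.proofs}

\subsection{Proof of Theorem \ref{t.rule}}\label{s.rule}

\begin{proof}[Proof of Theorem \ref{t.rule}]
The claim is a polynomial identity, so we may treat $u,v$ as indeterminates and
work in $\Z[u^{\pm1},v^{\pm1}]$. For a series $H$, let $T(H)$ be the $I\times I$
matrix whose $(x,y)$ entry is the coefficient of $t^{y-x}$ in $H$. This matrix
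is unitriangular, and $T(H)T(H')=T(HH')$. Let $\mathbf{e}_y$ be the unit row
vectors, with $\mathbf{e}_y=0$ for $y>N$.

Start with the identity matrix and, for each $i$, replace its row $\alpha_i$ by
row $\beta_i$ of $T(F)$. The result has determinant $\pet_F(\lambda,\mu)$.
Multiply it on the right by $T(1-vt^b)$. Then row $\alpha_i$ becomes
$\mathbf{e}_{\beta_i}-u\mathbf{e}_{\beta_i+a}$, and every other row $y$ becomes
$\mathbf{e}_y-v\mathbf{e}_{y+b}$. Expanding the determinant gives
\[
\pet_F(\lambda,\mu)=\sum_{\text{selections }\sigma}\wt(\sigma),\qquad
\wt(\sigma)=\sgn(\sigma)(-u)^{i(\sigma)}(-v)^{j(\sigma)} .
\]

Assume that a selection $\sigma$ exists. Orient each edge away from the endpoint
that $\sigma$ picks. In this way, selections correspond to orientations in
which the vertices in $I$ have outdegree $1$ and all others have outdegree $0$.
In such an orientation, every cycle is directed, and distinct cycles are
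disjoint. The edges on which a second such orientation differs from the first
have equal indegree and outdegree at every vertex, so they form a union of
cycles. Thus the selections are obtained from $\sigma$ by reversing arbitrary
sets of cycles.

Consider a cycle $C$ with $L$ edges, directed according to $\sigma$. Let $m_C$
be the number of its $u$-edges traversed forwards minus the number traversed
backwards. Define $n_C$ likewise for $v$-edges. Reversing $C$ composes $\sigma$
with an $L$-cycle and switches the chosen endpoint of $L$ edges. It therefore
multiplies the weight by $(-1)^{L-1}(-1)^Lu^{m_C}v^{n_C}$. Hence
\begin{equation}\label{e.prod}
\pet_F(\lambda,\mu)=\wt(\sigma)\prod_C\left(1-u^{m_C}v^{n_C}\right).
\end{equation}

Let $y$ be a vertex of $C$. The map $(m,n)\mapsto y+ma+nb$ identifies
$\Z^2/\Z(b/d,-a/d)$ with $y+d\Z$. It turns $u$-edges into horizontal edges and
$v$-edges into vertical edges of the square grid on the cylinder
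$\mathbb{R}^2/\Z(b/d,-a/d)$. So $C$ is a simple closed curve on a cylinder, and
its winding number is $0$ or $\pm1$. This means that
\[
(m_C,n_C)=(0,0)\qquad\text{or}\qquad(m_C,n_C)=\pm(b/d,-a/d).
\]
A balanced cycle thus contributes the factor $0$ to \eqref{e.prod}. If there is
none, then $i(\sigma)$ is minimal exactly when $(m_C,n_C)=(b/d,-a/d)$ for every
$C$. In that case each cycle contributes at least $a/d$ to $j(\sigma)$, and
\eqref{e.prod} is the stated formula.
\end{proof}

\subsection{Ribbon numbers}\label{s.rib}

Let $F$ be a series, and let $X=\{y_0<y_1<\cdots<y_\ell\}\subseteq\Z$. A
\emph{chain} in $X$ is a strictly increasing sequence of elements of $X$. A step
from $x$ to $y$ has \emph{weight} $-f_{y-x}$, and the weight of a chain is the
product of the weights of its steps. Define $r_F(X)$ to be the total weight of
the chains in $X$ from $y_0$ to $y_\ell$. We abbreviate it as $r(X)$ or
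$r(y_0,\ldots,y_\ell)$.

For $\ell\ge1$, the ribbon with row lengths
$y_1-y_0,\ldots,y_\ell-y_{\ell-1}$ has Petrie number
$\det(f_{y_j-y_{i-1}})_{1\le i,j\le\ell}$. This matrix has ones just below the
diagonal and zeros further down, and its determinant expands to
$(-1)^\ell r(X)$.

The numbers $\rho_j=r(y_0,\ldots,y_j)$ satisfy
\begin{equation}\label{e.rec}
\rho_0=1,\qquad \rho_j=-\sum_{i<j}\rho_i\,f_{y_j-y_i}.
\end{equation}
We call $\rho_0,\ldots,\rho_{\ell-1}$ the \emph{partial values} of $X$, and list
them in the longer computations below.

Until Subsection~\ref{s.end}, all series are over $\CC$.

\begin{definition}
A series $F$ is \emph{tame} if $r_F(X)\in\UU$ for all $X$, that is, if it
satisfies Theorem~\ref{t.cx}(b). It is \emph{standard} if it satisfies
Theorem~\ref{t.cx}(c).
\end{definition}

Our task is to show that tame series are standard. Both classes are closed
under $F\mapsto1/F$; for tame series this follows from \eqref{e.inv}. Both are
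also closed under \emph{rescaling}, by which we mean $F(t)\mapsto F(wt)$ with
$|w|=1$. The coefficients $f_n=-r(0,n)$ of a tame series lie in $\UU$.

If $\theta\in\{\zeta,\bar\zeta\}$, then $\theta^2=\theta-1$, $\theta^3=-1$ and
$1-\theta=\theta^{-1}$. Moreover, $|x+y\theta|^2=x^2+xy+y^2$ for real $x,y$.

\begin{lemma}\label{l.U}
\textbf{(a)} If $w,w'\in\UU$, then $|w-w'|\le2$, and equality implies $w'=-w$.

\textbf{(b)} If $|w|=|w'|=1$ and $w-w'\in\UU$, then
$w/w'\in\{1,\zeta,\bar\zeta\}$.

\textbf{(c)} Let $\theta\in\{\zeta,\bar\zeta\}$. If $\delta$, $\theta^2-\delta$
and $\theta^4-\delta$ lie in $\UU$, then $\delta\in\{0,-1\}$.
\end{lemma}

\begin{proof}
Parts (a) and (b) are plane geometry. In (c), a nonzero $\delta$ lies in
$\{\theta,\theta^2,\theta^3\}\cap\{\theta^3,\theta^4,\theta^5\}$ by (b).
\end{proof}

\begin{lemma}\label{l.mult}
Let $F$ be tame, and let $m\ne n$ be positive integers with $f_mf_n\ne0$ and
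$f_{|m-n|}=0$. Then $f_{m+n}=f_mf_n$.
\end{lemma}

\begin{proof}
We have $r(0,m+n)=-f_{m+n}$ and $r(\{0,m,n,m+n\})=2f_mf_n-f_{m+n}$. These two
numbers are at distance $2$, so they are opposite by Lemma~\ref{l.U}(a).
\end{proof}

\subsection{Rigidity}

We say that a series $E$ \emph{takes the value $w$ in degree $n>0$} if
$r_E(X)=w$ for some set $X$ with minimum $0$ and maximum $n$. We say that $E$ is
\emph{rigid in degree $n$} if it takes two opposite values of modulus $1$ in
that degree.

\begin{lemma}\label{l.rigid}
Let $F$ be tame, and let $E$ be a series with
$F\equiv E+\delta t^n\pmod{t^{n+1}}$. Then $w-\delta\in\UU$ for every value $w$
that $E$ takes in degree $n$. If $E$ is rigid in degree $n$, then $\delta=0$.
\end{lemma}

\begin{proof}
If $X$ has minimum $0$ and maximum $n$, then only the one-step chain involves
$f_n$. Hence $r_F(X)=r_E(X)-\delta$. The last claim follows from
Lemma~\ref{l.U}(a).
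\end{proof}

\begin{lemma}\label{l.walk}
Let $E=(1-ut^a)/(1-vt^b)$.

\textbf{(a)} Let $X$ have minimum $0$ and maximum $n>0$. Define $W:\N\to\CC$ by
$W(n)=1$, by $W(x)=0$ for $x>n$, and by
\[
W(x)=\begin{cases}uW(x+a),&x\in X,\\ vW(x+b),&x\notin X\end{cases}
\qquad\text{for }x<n .
\]
Then $r_E(X)=uW(a)-vW(b)$.

\textbf{(b)} Assume that $a\ne b$. A \emph{route} is an infinite sequence that
starts at $0$ and increases by $a$ or by $b$ at each step. Suppose that two
routes have no common point other than $0$, the first beginning with a step $a$
and the second with a step $b$. Suppose that one of them reaches $n>0$ after $i$
steps $a$ and $j$ steps $b$. Then, in degree $n$, the series $E$ takes the value
$u^iv^j$ if this is the first route, and the value $-u^iv^j$ if it is the
second.
\end{lemma}

\begin{proof}
\textbf{(a)} Set $R(x)=W(x)-vW(x+b)$. Then $R$ vanishes outside $X$, and
$R(n)=1$. Write $E=\sum_m\varepsilon_mt^m$. Since $(1-vt^b)E=1-ut^a$, we have
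\[
\sum_{m\ge0}\varepsilon_mR(x+m)=W(x)-uW(x+a)=0
\qquad\text{for }x\in X\setminus\{n\}.
\]
By descending induction on $x\in X$, it follows that $R(x)$ is the total weight,
computed for $E$, of the chains in $X$ from $x$ to $n$. Thus
$r_E(X)=R(0)=uW(a)-vW(b)$.

\textbf{(b)} Let $X$ consist of $0$, $n$, and all points between them from which
one of the routes takes a step $a$. The recursions for $W(a)$ and $W(b)$ then
follow the two routes. One of these hits $n$ and the other misses it, so (a)
gives the claim.
\end{proof}

\subsection{Atoms}

For a series $F$, let $\Gamma$ be the additive submonoid of $\N$ generated by
$\{n:f_n\ne0\}$. The series $1/F$ has the same monoid. An \emph{atom} of $F$ is a
nonzero element of $\Gamma$ that is not a sum of two nonzero elements of
$\Gamma$. The atoms generate $\Gamma$, each atom $p$ has $f_p\ne0$, and the
difference of two distinct atoms is not in $\Gamma$.

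\begin{proposition}\label{p.atoms}
A tame series has at most two atoms.
\end{proposition}

\begin{proof}
By Lemma~\ref{l.mult}, we have $f_{p+q}=f_pf_q$ for distinct atoms $p,q$. If
$p<q<s$ were atoms and $n=p+q+s$, we would obtain
\[
r(0,p,q,s,n)-r(0,n)=f_pf_{q+s}+f_qf_{p+s}+f_sf_{p+q}=3f_pf_qf_s .
\]
This has modulus $3$, contradicting Lemma~\ref{l.U}(a).
\end{proof}

\subsection{Series with two atoms}

In this subsection, $F$ is a tame series with two coprime atoms $p$ and $q$, in
either order. Thus $p,q\ge2$, and $f_{p+q}=f_pf_q$. We shall repeatedly use that
\begin{equation}\label{e.gaps}
q-jp\notin\Gamma\quad\text{for }j>0,\qquad
jp-q\notin\Gamma\quad\text{for }j<q .
\end{equation}
The first statement holds because $q$ is an atom. For the second, an equality
$jp-q=mp+nq$ with $m,n\in\N$ would make $j-m$ a positive multiple of $q$.

\begin{lemma}\label{l.ladder}
Assume that $q\ge3$ and $f_{2p}\ne0$. Then $f_{kp}=f_p^k$ for $0\le k<q$, and
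\[
f_{pq}\in\left\{f_p^q,\ f_p^q+f_qf_{(p-1)q}\right\}.
\]
\end{lemma}

\begin{proof}
By rescaling, we may assume that $f_p=1$. Set $\beta=f_q$ and $\theta=f_{2p}$.

We first show that $\theta=1$. Since $r(0,p,2p)=1-\theta$, we have
$\theta\in\{1,\zeta,\bar\zeta\}$. Lemma~\ref{l.mult}, applied to the pairs
$\{2p,q\}$ and $\{2p,p+q\}$, gives $f_{2p+q}=f_{3p+q}=\theta\beta$. Using
\eqref{e.gaps}, we compute
\begin{align*}
r(0,p,2p,3p)&=2\theta-1-f_{3p},\\
r(\{0,p,2p,q,3p+q\})&=-\theta\beta+\theta\beta-(1-\theta)\beta+\beta f_{3p}
=\beta\,(f_{3p}+\theta-1).
\end{align*}
So $3\theta-2$ is a sum of two elements of $\UU$. Since $|3\zeta-2|=\sqrt7>2$,
this forces $\theta=1$.

Now let $3\le k\le q$, and assume that $f_{jp}=1$ for $0\le j<k$. Apply
Lemma~\ref{l.mult} to the pairs $\{jp,q\}$ with $0<j<k$, and to the pair
$\{(k-1)p,\,p+q\}$. This gives
\[
f_{jp+q}=\beta\qquad\text{for }0\le j\le k .
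\]
Let $Y=\{0,p,kp\}$ and $X=Y\cup(Y+q)$, and set $w=r(Y)=1-f_{kp}$.

The chains in $Y$ from $0$ to $0$, $p$, $kp$ have total weights $1,-1,w$,
respectively. The chains in $Y+q$ from $q$, $p+q$, $kp+q$ to $kp+q$ have total
weights $w,-1,1$. For $x,y\in Y$, a step from $x$ to $y+q$ has weight $-\beta$ if
$x\le y$, and weight $0$ otherwise. Hence the chains that never return from
$Y+q$ to $Y$ contribute
\[
-\beta\bigl(1\cdot(w-1+1)-1\cdot(-1+1)+w\cdot1\bigr)=-2\beta w
\]
to $r(X)$. By \eqref{e.gaps}, the only other chain that can have nonzero weight
is $0,q,kp,kp+q$. Therefore
\[
r(X)=-\beta\,(2w+w'),\qquad\text{where }w'=\beta f_{kp-q}.
\]
So $w$, $w'$ and $2w+w'$ all lie in $\UU$. By Lemma~\ref{l.U}(a), either $w=0$ or
$w=-w'$. If $k<q$, then $w'=0$ by \eqref{e.gaps}, so $f_{kp}=1$ and the induction
continues. For $k=q$ we obtain the last claim.
\end{proof}

\begin{lemma}\label{l.square}
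Assume that $f_{|2p-q|}=f_{|2q-p|}=0$. Then $f_{2p}$ and $f_{2q}$ are not both
zero.
\end{lemma}

\begin{proof}
Suppose that both vanish, and set $\alpha=f_p$ and $\beta=f_q$. In the set
$X=\{0,p,2p,q,p+q,2p+q\}$, the chains from $0$ to $p$, $2p$, $q$, $p+q$ have
total weights $-\alpha,\ \alpha^2,\ -\beta,\ \alpha\beta$. Hence
\[
r(X)=-\alpha^2\beta-f_{2p+q},\qquad\text{whereas}\qquad
r(0,p,2p+q)=\alpha^2\beta-f_{2p+q}.
\]
Lemma~\ref{l.U}(a) gives $f_{2p+q}=0$. By symmetry, $f_{p+2q}=0$.

Now let $n=2p+2q$ and $X'=\{0,p,q,2p+q,p+2q,n\}$. Apart from the one-step chain,
only the chains $0,p,2p+q,n$ and $0,q,p+2q,n$ contribute to $r(X')$. Hence
\[
r(X')=-2\alpha^2\beta^2-f_n,\qquad\text{whereas}\qquad
r(0,p+q,n)=\alpha^2\beta^2-f_n .
\]
These numbers are at distance $3$, a contradiction.
\end{proof}

\begin{proposition}\label{p.two}
A tame series with two coprime atoms is standard.
\end{proposition}

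\begin{proof}
Name the atoms so that $p<q$; then $q\ge3$. Write $1/F=\sum_ng_nt^n$. By
\eqref{e.gaps}, if $k<q$ and $kp$ is a sum of two elements of $\Gamma$, then both
are multiples of $p$. Hence
\begin{equation}\label{e.axis}
\Bigl(\sum_kf_{kp}t^k\Bigr)\Bigl(\sum_kg_{kp}t^k\Bigr)\equiv1\pmod{t^q},
\end{equation}
and the same holds with $p$ and $q$ interchanged. In particular,
$f_{2p}+g_{2p}=f_p^2\ne0$. After inverting $F$ if necessary and rescaling, we may
assume that $f_{2p}\ne0$ and $f_p=1$. Set $\beta=f_q$. Lemma~\ref{l.ladder} and
\eqref{e.axis} give
\[
f_{kp}=1\quad(0\le k<q),\qquad g_p=-1,\qquad g_{kp}=0\quad(2\le k<q).
\]

We have $g_{|2p-q|}=0$ by \eqref{e.gaps}. Also $g_{2q-p}=0$: for $p\ge3$ the index
is not in $\Gamma$, and for $p=2$ it equals $(q-1)p$. Since $g_{2p}=0$,
Lemma~\ref{l.square} applied to $1/F$ shows that $g_{2q}\ne0$. We claim that
\begin{equation}\label{e.pure}
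f_{kq}=0\quad(2\le k<p)\qquad\text{and}\qquad f_{pq}=1 .
\end{equation}

Suppose first that $p\ge3$. Apply Lemma~\ref{l.ladder} to $1/F$ with the atoms
interchanged. It gives $g_{kq}=g_q^k$ for $k<p$. Hence $f_{kq}=0$ for
$2\le k<p$, by the analogue of \eqref{e.axis}. In particular $f_{(p-1)q}=0$, so
Lemma~\ref{l.ladder} applied to $F$ gives $f_{pq}=1$.

Suppose next that $p=2$. Then Lemma~\ref{l.ladder} gives
$f_{2q}\in\{1,1+\beta^2\}$. The smallest odd element of $\Gamma$ is $q$, so the
coefficient of $t^{2q}$ in $F\cdot(1/F)$ is $f_{2q}+g_{2q}-1-\beta^2$. This
coefficient is zero and $g_{2q}\ne0$. Hence $f_{2q}=1$, and \eqref{e.pure} is
proved.

Set $u=-\beta$ and $E=(1-ut^q)/(1-t^p)$. We now know that $F$ and $E$ agree in
all degrees outside $\Gamma$, in the degrees $kp$ with $k\le q$, and in the
degrees $kq$ with $k\le p$. Every remaining degree has the form $n=iq+jp$ with
$i,j\ge1$.

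We show that $E$ is rigid in such a degree. Take a route that begins with a step
$q$ and reaches $n$ after $i$ steps $q$ and $j$ steps $p$. Change its first step
to $p$ and keep all later steps. The two routes meet only at $0$, because
$q-p\notin\Gamma$. By Lemma~\ref{l.walk}(b), the series $E$ takes the value $u^i$
in degree $n$. Starting instead from a route through $n$ whose first step is
$p$, we obtain the value $-u^i$.

By Lemma~\ref{l.rigid}, there is no smallest degree in which $F$ and $E$ differ.
So $F=E$. Finally, Lemma~\ref{l.walk}(a) gives $r(0,q,2q,\ldots,pq)=u^p-1$. Thus
$1-u^p\in\UU$, and $F$ is standard.
\end{proof}

\subsection{Series with one atom}

\begin{proposition}\label{p.one}
A tame series with $f_1\ne0$ is standard.
\end{proposition}

\begin{proof}
Rescale so that $f_1=1$. If $f_2=0$, replace $F$ by
$1/F(-t)=1+t+t^2+\cdots$. So we may assume that $f_2\ne0$. The series $1/(1-t)$ is
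standard, so we may also assume that some coefficient differs from $1$. Let
$k\ge2$ be minimal with $f_k\ne1$, and set
\[
\theta=f_k,\qquad u=1-\theta=r(0,1,k).
\]
By Lemma~\ref{l.U}(b), there are two possibilities. Either $\theta=0$, $u=1$ and
$k\ge3$; or $\{u,\theta\}=\{\zeta,\bar\zeta\}$, in which case $u\theta=1$ and
$u-1=u^2$. In both cases the series
\[
E=\frac{1-ut^k}{1-t}=1+t+\cdots+t^{k-1}+\theta t^k+\theta t^{k+1}+\cdots
\]
is standard. Assume that $F\ne E$. Let $n>k$ be the first degree in which they
differ, and let $\delta=f_n-\theta\ne0$.

We collect some values taken by $E$. In (A) and (B) we list the beginnings of
two routes, each to be continued by steps $k$ forever. These routes meet only at
$0$, so Lemma~\ref{l.walk}(b) applies.

\begin{enumerate}
\item[(A)] For $0\le j\le k-2$, take the routes $0,k,k+1,\ldots,k+j$ and
$0,1,\ldots,j+1$. For $i\ge1$, they give the value $u^i$ in degree $ik+j$ and the
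value $-u^i$ in degree $ik+j+1$.

\item[(B)] For $k\ge3$, take the routes $0,k,k+1,2k+1,2k+2,\ldots,3k-1$ and
$0,1,\ldots,k-1,2k-1,2k$. For $i\ge2$, they give the value $u^i$ in degree
$ik+k-1$ and the value $-u^{i-1}$ in degree $ik$.

\item[(C)] If $s\ge0$ and $(s+1)k\le n$, then
$r_E(0,k,\ldots,sk,n)=(u-1)u^s$ by Lemma~\ref{l.walk}(a). For $u\ne1$, this is
$u^{s+2}$.
\end{enumerate}

Moreover, $r_E(0,1,n)=0$. So Lemmas~\ref{l.rigid} and~\ref{l.U}(c) yield:
\begin{equation}\label{e.delta}
\text{if $u\ne1$ and $E$ takes the values $u^2$ and $u^4=-u$ in degree $n$,
then $f_n=\theta-1$.}
\end{equation}

\medskip
\textit{Case 1: $k\ge3$.} Write $n=ik+j$ with $0\le j<k$. The series $E$ is rigid
in degree $n$ in each of the following situations:
\begin{itemize}
\item $1\le j\le k-2$, by (A);
\item $j=k-1$ and $i\ge2$, by (A) and (B);
\item $j=0$ and $u=1$, by (A) and (B), since $i\ge2$;
\item $j=0$, $u\ne1$ and $i\ge3$, by (B) and by (C) with $s=i-3$.
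\end{itemize}
By Lemma~\ref{l.rigid}, only three subcases remain. We exclude each of them.

\smallskip
\textit{Subcase 1.1: $u=1$ and $n=2k-1$.} Here $f_j=0$ for $k\le j\le2k-2$, and
$f_{2k-1}=\delta$. Apply Lemma~\ref{l.mult} to the pairs $\{j,2k-1\}$ with
$1\le j<k$, and then to $\{k-1,2k\}$. This gives
$f_{2k}=\cdots=f_{3k-1}=\delta$. Modulo $t^{3k}$, we therefore have
\[
F\equiv E\cdot\left(1+\delta t^{2k-1}+\delta t^{3k-1}\right),\qquad
\frac1F\equiv\frac{1-t}{1-t^k}\left(1-\delta t^{2k-1}-\delta t^{3k-1}\right).
\]
Since $k\ge3$, the coefficient of $t^{3k-1}$ in $1/F$ is $-2\delta$. This is
impossible, because $|\delta|=1$ and $1/F$ is tame.

\smallskip
\textit{Subcase 1.2: $u\ne1$ and $n=2k-1$.} By (A), (C) and \eqref{e.delta}, we
have $f_{2k-1}=\theta-1$. Then \eqref{e.rec} gives
\[
r(0,2,2k)=\theta-f_{2k},\qquad r(0,1,k,2k-1,2k)=-2-f_{2k},
\]
the second set having partial values $1,-1,u,\theta$. These numbers are at
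distance $|2+\theta|=\sqrt7>2$, a contradiction.

\smallskip
\textit{Subcase 1.3: $u\ne1$ and $n=2k$.} By (B), (C) and \eqref{e.delta}, we have
$f_{2k}=\theta-1$. From
\[
r(0,2,2k+1)=\theta-f_{2k+1},\qquad r(0,1,2k,2k+1)=\theta-2-f_{2k+1}
\]
and Lemma~\ref{l.U}(a), we get $f_{2k+1}=\theta-1$. Then
\begin{align*}
r(0,2,k+1,2k,2k+2)&=-2-f_{2k+2},\\
r(0,1,k,k+2,2k+1,2k+2)&=2\theta-1-f_{2k+2},
\end{align*}
with partial values $1,-1,u,\theta$ and $1,-1,u,-u,-\theta$, respectively. These
numbers are at distance $|1+2\theta|=\sqrt7>2$, a contradiction.

\medskip
\textit{Case 2: $k=2$.} Here $u\ne1$. By (A) and (C), the series $E$ takes the
values $\pm u^2$ in degree $5$ and $\pm u^3$ in degree $7$. By (C), it takes the
values $u^2$ and $u^5=-u^2$ in every degree $\ge8$. Hence $n\in\{3,4,6\}$.

\smallskip
\textit{Subcase 2.1: $n=6$.} By (C) and \eqref{e.delta}, we have $f_6=\theta-1$.
Then $r(0,1,2,5,6,7)=2\theta-3-f_7$, with partial values $1,-1,u,-1,1$. Its
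distance from $r(0,7)=-f_7$ is $\sqrt7>2$, a contradiction.

\smallskip
\textit{Subcase 2.2: $n=3$.} By (A), (C) and \eqref{e.delta}, we have
$f_3=\theta-1=\theta^2$. So $F$ agrees modulo $t^4$ with the standard series
\[
E'=\frac{1-\theta^2t}{1-\theta t}=1+t+\theta t^2+\theta^2t^3+\cdots .
\]
If $X$ has minimum $0$, maximum $m$ and $s$ further elements, then
Lemma~\ref{l.walk}(a) gives $r_{E'}(X)=-\theta^{m-1+s}$. Taking $s=0$ and $s=3$
shows that $E'$ is rigid in every degree $m\ge4$. Hence $F=E'$.

\smallskip
\textit{Subcase 2.3: $n=4$.} The numbers $r(0,1,4)=\theta-f_4$ and
$r(0,2,4)=\theta^2-f_4$ lie in $\UU$, and $f_4\ne\theta$. By Lemma~\ref{l.U}(b), we
have $f_4=\theta^2$ or $f_4=0$.

If $f_4=\theta^2$, then $F\equiv(1+t)/(1-\theta t^2)$ modulo $t^5$. So the tame
series $1/F(-t)$ agrees with $(1-\theta t^2)/(1-t)$ modulo $t^5$. We have already
excluded a first difference in any degree $\ge5$, for either choice of $u$ in
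$\{\zeta,\bar\zeta\}$. Hence these two series are equal, and $F$ is standard.

Finally, suppose that $f_4=0$. Then $r(0,2,5)=\theta^2-f_5$ and
$r(0,1,4,5)=-\theta-f_5=\theta^4-f_5$. So $f_5\in\{0,-1\}$ by Lemma~\ref{l.U}(c). If
$f_5=-1$, then
\[
r(0,2,4,6)=1-f_6\qquad\text{and}\qquad r(0,1,5,6)=-2-f_6
\]
are at distance $3$, which is impossible. If $f_5=0$, then
$r(0,3,6)=\theta^2-f_6$ and $r(0,1,4,6)=-\theta^2-f_6$ force $f_6=0$. But then
$r(0,1,2,4,5,6)=1+\theta$, with partial values $1,-1,u,-u,-\theta$. This number
has modulus $\sqrt3$, which is again impossible.

\medskip
In every case that can occur, $F$ is standard.
\end{proof}

\subsection{Proofs of Theorems \ref{t.int} and \ref{t.cx} and of the corollaries}
\label{s.end}

\begin{proof}[Proof of Theorem \ref{t.cx}]
Theorem~\ref{t.rule} and \eqref{e.pieri} give (c)$\Rightarrow$(a), and
\eqref{e.pieri} gives (a)$\Rightarrow$(b).

Assume (b), so that $F$ is tame. The series $1$ is standard, so let $F\ne1$. Write
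$F(t)=H(t^m)$, where $m$ is the greatest common divisor of the atoms of $F$. Since
$r_H(X)=r_F(mX)$, the series $H$ is tame. By Proposition~\ref{p.atoms}, it has
either the single atom $1$ or two coprime atoms. By Propositions~\ref{p.one}
and~\ref{p.two}, it is standard. Hence so is $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.int}]
Regarded over $\Z$, each series in (c) is standard, an infinite exponent
corresponding to $u=0$ or $v=0$. Its Petrie numbers therefore lie in
$\Z\cap\UU=\{0,1,-1\}$. Mapping $\Z$ to $\mathbf{k}$ gives (c)$\Rightarrow$(a). The
implication (a)$\Rightarrow$(b) follows from \eqref{e.pieri}.

Assume (b). Then all $f_n$ lie in $\{0,1,-1\}$, so $F$ lifts to a series $H$ over
$\Z$ with coefficients in $\{0,1,-1\}$. We show by induction on $|X|$ that
$|r_H(X)|\le1$. This is clear for $|X|\le2$. Otherwise choose $x\in X$ other than
the minimum and the maximum. Sorting the chains by whether they contain $x$ gives
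\[
r_H(X)=r_H(X\setminus\{x\})+r_H\bigl(X\cap(-\infty,x]\bigr)\,
r_H\bigl(X\cap[x,\infty)\bigr).
\]
Hence $|r_H(X)|\le2$. The values $\pm2$ are excluded by (b), since
$\pm2\notin\{0,1,-1\}$ in $\mathbf{k}$.

So $H$ is tame, and $H=(1-ut^a)/(1-vt^b)$ as in Theorem~\ref{t.cx}(c). We may
assume that $H\ne1$. We claim that $u$ and $v$ are real. If $a\ne b$, then the
coefficient of $t^{\min(a,b)}$ is $-u$ or $v$. So one of $u,v$ is real, and the
identity $(1-vt^b)H=1-ut^a$ shows that both are. If $a=b$, then the coefficients
of $t^a$ and $t^{2a}$ are $v-u\ne0$ and $v(v-u)$, which proves the claim again.

Thus $u,v\in\{0,1,-1\}$. If $uv=0$, then $H$ is listed in (c) with one infinite
exponent. Otherwise $v^{a/d}=u^{b/d}$, where $d=\gcd(a,b)$. Set $\epsilon=u$ if
$a/d$ is odd, and $\epsilon=v$ if not, in which case $b/d$ is odd. Then
$u=\epsilon^{a/d}$ and $v=\epsilon^{b/d}$. Hence $H=(1-z^{a/d})/(1-z^{b/d})$ with
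$z=\epsilon t^d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.fin}]
\textbf{(a)} The Petrie numbers of $F$ are closed under multiplication. If there
are finitely many, then each is $0$ or a root of unity, so $F$ is standard. If
$F=1$, take $u=v=0$. Otherwise, the first nonzero term of $f_1,f_2,\ldots$ is a
root of unity. It equals $-u$ or $v$, unless $a=b$ and $uv\ne0$, when it equals
$v-u=\zeta^{\pm1}v$ by Lemma~\ref{l.U}(b). So one of $u,v$ is a root of unity. If
the other is nonzero, then it is a root of unity too, since
$u^{b/d}/v^{a/d}\in\{1,\zeta,\bar\zeta\}$.

Conversely, if each of $u,v$ is $0$ or a root of unity, then so is
$v^{a/d}-u^{b/d}$, again by Lemma~\ref{l.U}(b). Theorem~\ref{t.rule} then leaves
only finitely many possible values.

\textbf{(b)} By Theorem~\ref{t.int}, some Petrie number has absolute value at
least $2$. Its powers are Petrie numbers as well.
\end{proof}

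\begin{proof}[Proof of Corollary \ref{c.mn}]
Let $F=(1-\bar\zeta t^k)/(1-t)$. Its coefficients are $1$ in degrees below $k$ and
$\zeta$ from degree $k$ on. Hence
$\zeta^sG_{F,m}=\sum_{|\lambda|=m}\zeta^{s+(\lambda^t)_k}m_\lambda$. By
Theorem~\ref{t.rule}, each Schur coefficient of $\zeta^sG_{F,m}\cdot s_\mu$ is $0$
or a power of $\zeta$. Now apply the $\mathbb{R}$-linear map
$w\mapsto\operatorname{Im}w/\operatorname{Im}\zeta$ to all coefficients. It
commutes with multiplication by $s_\mu$ and sends $\zeta^j$ to $\chi(j)$.
\end{proof}

\section{Final remarks}\label{s.fin}

\subsection{Finitely many $\mu$ do not suffice}

For total positivity it is enough to test $\mu=\varnothing$, because skew Schur
functions are Schur positive. In contrast, condition (a) of Theorem~\ref{t.int}
cannot be restricted to any finite set of partitions $\mu$.

To see this, consider the fifteenth cyclotomic polynomial
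\[
\Phi=1-t+t^3-t^4+t^5-t^7+t^8 .
\]
By \cite[Theorem 1.1]{HI}, every Schur polynomial takes a value in $\{0,1,-1\}$ at
the eight primitive fifteenth roots of unity. These values are the numbers
$\pet_{1/\Phi}(\lambda,\varnothing)$. By \eqref{e.inv}, all
$\pet_\Phi(\lambda,\varnothing)$ lie in $\{0,1,-1\}$ as well.

Now let $F=\Phi(t^d)$ and $|\mu|<d$. Sorting rows and columns by residues modulo
$d$ splits the matrix $(f_{\alpha_i-\beta_j})$ into blocks. Since $\mu$ has no hook
of length $d$, the $\beta_j$ in each residue class form an initial segment of that
class in $\N$. So $\pet_F(\lambda,\mu)$ is either $0$ or, up to sign, a product of
numbers $\pet_\Phi(\nu,\varnothing)$. Thus the rule holds for all $\mu$ of size
less than $d$. Yet $f_{3d}^2-f_df_{5d}=2$ is an $F$-Petrie number.

\subsection{What remains open}

We have not classified the series $F$ for which $G_F$ alone has all its Schur
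coefficients in $\{0,1,-1\}$. The example above shows that they form a strictly
larger class than the one in Theorem~\ref{t.int}.

Grinberg \cite{Gri20} asks which individual symmetric functions are MNable.
Theorem~\ref{t.int} answers this for whole families $(G_{F,m})_{m\ge0}$, but we do
not answer it in general. A full answer must include the functions of
Corollary~\ref{c.mn}. For $k=1$ and $m\ge4$, these are not scalar multiples of any
$G_{F,m}$. Indeed, let $c_j$ be the coefficient of $m_{(2^j,1^{m-2j})}$. Then
$c_1^2-c_0c_2$ is $1$ for these functions, and is $0$ for every multiple of a
$G_{F,m}$.

\begin{thebibliography}{99}

\bibitem{ASW} M.~Aissen, I.~J.~Schoenberg, A.~M.~Whitney, \emph{On the generating
functions of totally positive sequences I}, J. Analyse Math. \textbf{2} (1952),
93--103.

\bibitem{CCEFY} Y.-J.~Cheng, M.-C.~Chou, S.-P.~Eu, T.-S.~Fu, J.-C.~Yao, \emph{On
signed multiplicities of Schur expansions surrounding Petrie symmetric
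functions}, Proc. Amer. Math. Soc. \textbf{151} (2023), 1839--1854.

\bibitem{COSW} Y.-B.~Choe, J.~G.~Oxley, A.~D.~Sokal, D.~G.~Wagner,
\emph{Homogeneous multivariate polynomials with the half-plane property}, Adv.
Appl. Math. \textbf{32} (2004), 88--187.

\bibitem{DLT} J.~D\'esarm\'enien, B.~Leclerc, J.-Y.~Thibon,
\emph{Hall--Littlewood functions and Kostka--Foulkes polynomials in
representation theory}, S\'em. Lothar. Combin. \textbf{32} (1994).

\bibitem{Edr} A.~Edrei, \emph{On the generating functions of totally positive
sequences II}, J. Analyse Math. \textbf{2} (1952), 104--109.

\bibitem{GW} M.~Gordon, E.~M.~Wilkinson, \emph{Determinants of Petrie matrices},
Pacific J. Math. \textbf{51} (1974), 451--453.

\bibitem{Gri20} D.~Grinberg, \emph{The Petrie symmetric functions}, S\'em.
Lothar. Combin. \textbf{84B} (2020), Article 61.

\bibitem{Gri22} D.~Grinberg, \emph{Petrie symmetric functions}, Algebr. Comb.
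\textbf{5} (2022), 947--1013; arXiv:2004.11194. Our references follow the
numbering of the version dated April 22, 2021.

\bibitem{HI} M.~Hidaka, M.~Itoh, \emph{The Schur polynomials in all primitive
$n$th roots of unity}, arXiv:2403.10817.

\bibitem{JJL} E.~Y.~Jin, N.~Jing, N.~Liu, \emph{On a Pieri-like rule for the
Petrie symmetric functions}, arXiv:2406.00581.

\bibitem{JL} N.~Jing, N.~Liu, \emph{A skew Murnaghan--Nakayama rule for Hopf dual
pairs}, arXiv:2606.15138.

\bibitem{Ram} A.~Ram, \emph{A Frobenius formula for the characters of the Hecke
algebras}, Invent. Math. \textbf{106} (1991), 461--488.

\bibitem{Tho} E.~Thoma, \emph{Die unzerlegbaren, positiv-definiten
Klassenfunktionen der abz\"ahlbar unendlichen, symmetrischen Gruppe}, Math. Z.
\textbf{85} (1964), 40--61.

\bibitem{WEKS} S.~Wu, S.-P.~Eu, K.-H.~Ku, Y.-S.~Shih, \emph{Combinatorial proofs
of Petrie Pieri rule and Plethystic Pieri rule}, arXiv:2509.16872.

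\end{thebibliography}

\end{document}
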